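\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
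\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A note on the Riemann--Roch problem for nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula, with rational leading coefficient and an error smaller by a full power, for the cohomology of high powers of certain nef line bundles which need not be semiample. It applies to the symmetric powers of the Hodge bundles $f_*\Omega^q$ of any smooth projective family over a smooth projective base.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a complex projective variety, $D$ a line bundle and $F$ a coherent sheaf on $X$. The Riemann--Roch problem asks how the numbers $h^i(X, F \otimes D^m)$ behave for large $m$. If $X$ is a smooth surface and $D$ is effective, Zariski \cite{Zar} showed that $h^0(X, D^m)$ is a polynomial plus a bounded function. Cutkosky and Srinivas \cite{CuSr} showed that this bounded function is eventually periodic. They also showed that on a threefold the leading coefficient can be irrational. In the presence of a twist $F$, even the order of growth can be fractional, as in an example of Lesieutre \cite{Les}.

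Suppose now that $D$ is nef, of numerical dimension $\nu$. Fujita's vanishing theorem \cite{Fuj} gives the bound $h^i(X, F \otimes D^m) = O(m^\nu)$. If $D$ is \emph{semiample}, one can push $F$ forward along the associated morphism, and each $h^i$ is eventually a quasi-polynomial. This suggests asking whether one always has
\begin{equation}\label{eq:goal}
 h^i(X, F \otimes D^m) = \beta_i(m)\, m^\nu + O(m^{\nu - 1}), \qquad \text{with $\beta_i$ periodic and rational-valued.}
\end{equation}
For $\nu = \dim X$ this is the asymptotic Riemann--Roch theorem. For $\nu = 0$ it is a statement of Skolem--Mahler--Lech type about the Picard group, of the kind used in \cite{CuSr}.

In the intermediate range there may be no morphism to push forward along, and several cohomology groups may contribute to the leading term. The basic example is Mumford's ruled surface $\PP(V)$, where $V$ is a unitary flat bundle of rank two with dense monodromy on a curve. Here the question concerns the cohomology of $\Sym^m V \otimes F$. Heat kernel methods, going back to Kazhdan \cite{Kaz}, bound $\limsup h^i / m$ from above. They do not show that the limit exists, and they give no power saving. We do not know of an earlier proof of \eqref{eq:goal} for arbitrary $F$ on such a surface.

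The closest earlier result is topological. Fu \cite{Fu} obtained sharp bounds for the dimensions of spaces of Bianchi modular forms of growing weight. He did this by estimating the multiplicities of algebraic representations in modules over Iwasawa algebras, building on work of Ardakov and Wadsley \cite{AW}.

\subsection{Aims of this paper}

We prove \eqref{eq:goal}, for all $F$ and all $i$, whenever some power of $D$ becomes semiample on the special fibre of some $p$-adic model of $X$ (Theorem \ref{thm:main}). One prime suffices, and the model may be arbitrarily singular. The denominators of the $\beta_i$ are bounded independently of $F$.

We also show that this hypothesis is automatic for the nef line bundles attached to Hodge bundles. This gives a statement with no arithmetic assumption (Corollary \ref{cor:hodge}): \emph{if $f : Y \to X$ is a smooth morphism of smooth projective varieties, and $E$ is any locally free quotient of $f_* \Omega^q_{Y/X}$, then $h^i(X, \Sym^m E \otimes F)$ satisfies a formula of the shape \eqref{eq:goal}.} On curves we deduce that certain spaces of sections of $\Sym^m V \otimes F$ have dimension bounded independently of $m$ (Corollary \ref{cor:curves}).

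We do not prove \eqref{eq:goal} for every nef line bundle. In particular, we treat Mumford's surface only when $V$ comes from a Hodge bundle or has strongly semistable reduction at some prime.

The idea of the proof is as follows. The morphism defined by $D$ on the special fibre lifts locally to characteristic zero, and two local lifts differ by a convergent Taylor expansion. So in place of a direct image sheaf we obtain a complex of $p$-adic differential operators. In \S\ref{sec:complex} we reduce this to finitely many matrices, independent of $m$, acting on homogeneous polynomials of degree $m$ in $\nu + 1$ variables. The ranks of such matrices are estimated in \S\ref{sec:weyl}, by a version of the method of \cite{AW, Fu}.

\section{$p$-adically semiample line bundles}

\subsection{Approximate sections}

Throughout, $K$ is a finite extension of $\QQ_p$, which we enlarge when necessary. It has ring of integers $\fo$, uniformiser $\varpi$ and residue field $k$. We write $\PP(E)$ for the space of rank one quotients of a vector bundle $E$.

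\begin{definition}
A line bundle $D$ on a complex projective variety $X$ is \emph{$p$-adically semiample} if there are a prime $p$, an isomorphism $\CC \cong \Qpbar$ and an integer $N \ge 1$ with the following property. For some $K$, the pair $(X, D^N)$ is the base change of a pair $(\cX, \cD)$, where $\cX$ is a flat projective $\fo$-scheme and $\cD$ is a line bundle whose restriction to the special fibre $\cX_k$ is semiample.
\end{definition}

Such a $D$ is nef, since ampleness is an open condition. Its numerical dimension $\nu$ is the largest $j$ such that $D^j \cdot H^{\dim X - j} \ne 0$, for $H$ ample.

\begin{lemma}\label{lem:sections}
After replacing $\cD$ by a power, there are a finite affine cover $(U_a)$ of $\cX$ and sections $s_0^{a}, \dots, s_\nu^{a}$ generating $\cD$ over $U_a$, such that $s_i^{a} \equiv s_i^{b} \bmod p^3$ on $U_a \cap U_b$.
\end{lemma}

\begin{proof}
A power of $\cD$ defines a morphism from $\cX_k$ to a projective space. Its image has dimension $\nu$, because intersection numbers are constant in flat families. By Noether normalisation there are $\nu + 1$ forms of the same degree with no common zero on this image. So a power of $\cD$ is generated on $\cX_k$ by $\nu + 1$ sections.

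Lift these sections over affine open sets covering $\cX_k$, small enough that the lifts generate. These sets cover $\cX$, by properness. The lifts agree modulo $\varpi$, so their $p^n$-th powers agree modulo $p^3$ for $n$ large.
\end{proof}

\subsection{Examples}

Let $V$ be a vector bundle of degree zero on a smooth projective curve $C$. We say $V$ has \emph{strongly semistable reduction} if, for some isomorphism $\CC \cong \Qpbar$, it extends to a vector bundle on a smooth projective model of $C$ over $\fo$, such that all Frobenius pullbacks of its special fibre are semistable.

\begin{proposition}\label{prop:sss}
If $V$ has strongly semistable reduction, then $\cO_{\PP(V)}(1)$ is $p$-adically semiample.
\end{proposition}

\begin{proof}
By Lange and Stuhler \cite{LS}, a strongly semistable bundle of degree zero on a smooth projective curve over a finite field becomes trivial on a finite cover. So the reduction of $\cO(1)$ becomes globally generated on a finite cover of the special fibre of $\PP(V)$. Taking norms, we see that it is semiample.
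\end{proof}

The next result is a variant of Scholze's construction of substitutes for the Hasse invariant \cite{Sch15}; compare also \cite{PS}. Note that $E$ need not be semiample. For instance, Hodge bundles over Shimura curves can have unitary flat summands with infinite monodromy.

\begin{proposition}\label{prop:hodge}
Let $f : Y \to X$ be a smooth morphism of smooth complex projective varieties, and $E \ne 0$ a locally free quotient of $f_* \Omega^q_{Y/X}$. Then $\cO_{\PP(E)}(1)$ is $p$-adically semiample.
\end{proposition}

\begin{proof}
Put $P = \PP(E)$ and $D = \cO_P(1)$. Choose any $p$ and any isomorphism $\CC \cong \Qpbar$, and descend all the data to some $K$. We use two facts about the pro-\'etale site of the rigid space attached to $P$.
\begin{itemize}
 \item For a smooth projective morphism $g : Z \to P$, the sheaf $R^q g_* \ZZ_p(q) \otimes \widehat{\cO}$ surjects onto $g_* \Omega^q_{Z/P} \otimes \widehat{\cO}$. This is the last step of the relative Hodge--Tate filtration \cite[\S 2.2]{CaSc}.
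 \item The space $P$ is covered by affinoids $U$ having affinoid perfectoid covers $\widetilde U = \varprojlim U_j$, with each $U_j \to U$ finite \'etale and surjective. A further pro-finite \'etale cover of $\widetilde U$ is again affinoid perfectoid, and $\varinjlim \cO(U_j)$ is dense in $\widehat{\cO}(\widetilde U)$ \cite[\S 4]{Sch13}.
\end{itemize}

Applying the first fact to $Y \times_X P$ gives a $\ZZ_p$-local system $\LL$ on $P$, which we may take to be torsion-free of some rank $r$, and a surjection $\LL \otimes \widehat{\cO} \to D \otimes \widehat{\cO}$. For $x \in P(\Qpbar)$, we give the line $D_x \otimes \CC_p$ the norm whose unit ball is spanned by the image of $\LL_x$. A basis of $\LL_x$ maps to a tuple $(t_1, \dots, t_r)$ in this line, with $\max |t_i| = 1$. Modulo $p$, the tuple depends only on the induced basis of $\LL_x / p$. Hence the polynomial
\[ Q_x(\lambda) = \prod_{\text{bases of } \LL_x / p} (\lambda_1 t_1 + \dots + \lambda_r t_r) \]
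is well defined modulo $p$. It has Gauss norm $1$ and degree $n_0 = \# \GL_r(\ZZ/p)$.

Cover $P$ by finitely many connected affinoids $U$ as in the second fact, on which $D$ is trivial. Replace each $\widetilde U$ by its fibre product with the torsor of bases of $\LL$. Then the $t_i$ are sections of $D \otimes \widehat{\cO}$ over $\widetilde U$ which generate it. For large $j$, we can therefore choose $t_i' \in D(U_j)$ with $|t_i' - t_i| \le |p|$ at every point. We may also suppose that $U_j$ maps with constant degree onto the torsor of bases of $\LL / p$ over $U$.

Let $d$ be the degree of $U_j \to U$. The norm from $U_j$ to $U$ of $\sum \lambda_i t_i'$ is a polynomial in $\lambda$ with coefficients in $D^d(U)$. At each $x$ it is congruent to $Q_x^{d/n_0}$ modulo $p$. Raise these polynomials to powers, so that they all have the same degree $N$, and call their coefficients $s^U_\mu \in D^N(U)$. Then
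\[ \max_\mu |s^U_\mu| = 1 \text{ on } U, \qquad |s^U_\mu - s^{U'}_\mu| \le |p| \text{ on } U \cap U'. \]
After subdividing into rational subsets, we may suppose that on each $U$ one of the $s^U_\mu$ has norm $1$ everywhere. Call it $e^U$.

By Raynaud's theory \cite{BL}, there is a flat projective model $\cX$ of $P$ such that the sets $U$ are the generic fibres of an open cover of its formal completion. We may take $\cX$ to be normal, so that analytic functions bounded by $1$ on these sets, or on their intersections, are formal functions. The ratios $e^U / e^{U'}$ are then formal units, and they define a formal line bundle. By formal GAGA this comes from a model $\cD$ of $D^N$ on $\cX$. The $s^U_\mu$ are local sections of its completion which glue modulo $p$ and generate. So $\cD$ is globally generated on $\cX_k$.
\end{proof}

\section{An algebra of $p$-adic differential operators}\label{sec:weyl}

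Let $R = \fo[T_0, \dots, T_\nu] = \bigoplus_m R_m$, and let $r_m = \binom{m + \nu}{\nu}$ be the rank of $R_m$ (with $r_m = 0$ for $m < 0$). We put $\partial_i = \partial / \partial T_i$ and $\xi_i = p \partial_i$.

\begin{definition}
Let $W$ be the $\fo$-algebra generated by the $T_i$ and the $\xi_i$, graded by $\deg T_i = 1$ and $\deg \xi_i = -1$. Let $\cA$ be the $p$-adic completion of its degree zero part.
\end{definition}

The algebra $\cA$ acts on every $R_m$. It has a topological basis consisting of the monomials $T^\gamma \xi^\alpha$ with $|\gamma| = |\alpha|$. Since $[\xi_i, T_i] = p$, the quotient $\cA / \varpi$ is the subring of the commutative polynomial ring $k[T, \xi]$ generated by the $T_i \xi_j$. The associated graded ring of $\cA$ for the $\varpi$-adic filtration is thus a Noetherian domain, and hence so is $\cA$.

The element $z = \sum T_i \xi_i$ is central in $\cA$, and acts on $R_m$ as $pm$. Put
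\[ S = \cA / (\varpi, z) = \bigoplus_{j \ge 0} S_j, \]
graded by the degree in $\xi$. Then $\dim S_j = r_j^2 - r_{j-1}^2$. Moreover $S$ is a domain: for $\nu \ge 1$ the polynomial $\sum T_i \xi_i$ is irreducible, and for $\nu = 0$ we have $S = k$.

\begin{lemma}\label{lem:image}
Let $\cA_m$ be the image of $\cA$ in $\End(R_m)$. Then $\cA_m$ is a lattice in $\End(R_m \otimes K)$, and $\cA_m / \varpi = S / S_{> m}$.
\end{lemma}

\begin{proof}
The monomials with $|\gamma| = |\alpha| = m$ act as non-zero multiples of the elementary matrices, so $\cA_m$ is free of rank $r_m^2$. The element $z - pm$ acts as zero, and so does every monomial with $|\alpha| > m$. Hence $\cA_m / \varpi$ is a quotient of $S / S_{>m}$, which also has dimension $r_m^2$.
\end{proof}

\begin{proposition}\label{prop:kernel}
If $a \in \cA$ is non-zero, then its kernel on $R_m \otimes K$ has dimension $O(m^{\nu - 1})$.
\end{proposition}

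\begin{proof}
Let $b_1, b_2, \dots$ be monomials whose images form a basis of $S$. They form a basis of $\cA / \varpi$ over $k[z]$. So we can write $a = \sum f_i(z) b_i$, where the $f_i$ lie in the Tate algebra $K\langle z \rangle$ and tend to $0$.

The ring $K \langle z \rangle$ is a principal ideal domain. Let $f \ne 0$ generate the ideal spanned by the $f_i$, and write $f_i = f g_i$. Then $g_i \to 0$, because the Gauss norm is multiplicative. Finitely many of the $g_i$ generate the unit ideal, so there is an $\varepsilon > 0$ with $\max_i |g_i(pm)| \ge \varepsilon$ for all integers $m$. It follows that this maximum can only be attained at indices in a finite set independent of $m$.

Since $f$ has finitely many zeros, $f(pm) \ne 0$ for large $m$. For such $m$, the element $a$ acts on $R_m$ as a non-zero scalar multiple of
\[ b = c^{-1} \sum_i g_i(pm) b_i \in \cA, \]
where $c \in K$ is chosen with $|c| = \max_i |g_i(pm)|$. The image $\bar b$ of $b$ in $S$ is non-zero. It lies in degrees $\le j_0$, for some $j_0$ independent of $m$.

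Let $h$ be the dimension of the kernel of $a$ on $R_m \otimes K$. Left multiplication by $b$ on $\End(R_m \otimes K)$ has kernel of dimension $h r_m$. By Lemma \ref{lem:image}, this is at most the dimension of the kernel of $\bar b$ on $S / S_{>m}$. As $S$ is a graded domain, comparing terms of lowest degree shows that the latter kernel lies in degrees $> m - j_0$. Thus
\[ h\, r_m \le r_m^2 - r_{m - j_0}^2 = O(m^{2\nu - 1}). \qedhere \]
\end{proof}

The passage from elements to matrices is a standard use of the Ore condition; compare \cite{FL}.

\begin{corollary}\label{cor:rank}
For every matrix $A$ over $\cA$ there is an integer $n \ge 0$ such that the $K$-linear map induced by $A$ on direct sums of copies of $R_m \otimes K$ has rank $n\, r_m + O(m^{\nu - 1})$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:kernel}, multiplying $A$ on either side by a square triangular matrix with non-zero diagonal entries changes this rank by $O(m^{\nu-1})$.

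Suppose $A \ne 0$. After permuting rows and columns we have $a_{11} \ne 0$. A Noetherian domain satisfies the Ore conditions, so for $i > 1$ there are $u_i \ne 0$ and $v_i$ with $u_i a_{i1} = v_i a_{11}$. Using these, we clear the rest of the first column by one triangular multiplication on the left. We clear the rest of the first row in the same way, on the right. By induction we reduce to a diagonal matrix, to which Proposition \ref{prop:kernel} applies.
\end{proof}

\section{A complex computing all twists}\label{sec:complex}

Let $\cX$, $\cD$ and the sections $s_i^a$ be as in Lemma \ref{lem:sections}, and let $\cF$ be a coherent sheaf on $\cX$ which is flat over $\fo$. If the $s_i^a$ were global sections, the following result would be a form of Beilinson's resolution \cite{Bei} of the direct image of $\cF$ on $\PP^\nu$, with differentials given by polynomials.

\begin{proposition}\label{prop:complex}
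There are finitely many integers $e_{ij} \in [0, \nu]$, and matrices $A^i$ whose entries are $p$-adically convergent sums of homogeneous elements of $W$, with the following property. For every $m \ge 0$, the $A^i$ define a complex
\[ \cdots \longrightarrow \bigoplus_j R_{m - e_{ij}} \xrightarrow{\ A^i\ } \bigoplus_l R_{m - e_{i+1, l}} \longrightarrow \cdots \]
whose $i$-th cohomology group is $H^i(\cX, \cF \otimes \cD^m)$. The $(l,j)$ entry of $A^i$ has degree $e_{ij} - e_{i+1,l}$, and does not depend on $m$.
\end{proposition}

\begin{proof}
\emph{Step 1: the \v{C}ech complex.} Order the cover $(U_a)$. For $e \ge 0$, let $(C_e, d)$ be the $p$-adic completion of the ordered \v{C}ech complex of $\cF \otimes \cD^e$. Before completion this is a bounded complex of flat $\fo$-modules with finitely generated cohomology, so completion does not change its cohomology. Put $C = \bigoplus_{e \ge 0} C_e$, and call $e$ the \emph{weight}.

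Define an operator $x_i$ on $C$, of weight $1$, as multiplication by $s_i^{a_0}$ on the component indexed by $a_0 < \dots < a_n$. The $x_i$ commute with each other, but not with $d$. Consider a component of $d$, going from a set of indices with least element $a$ to one with least element $b$. The corresponding component of the iterated commutator $\ad(x)^\alpha(d)$ is, up to sign, restriction followed by multiplication by $\prod_i (s_i^b - s_i^a)^{\alpha_i}$. This is divisible by $p^{3|\alpha|}$. Since the $p$-adic valuation of $\alpha!$ is at most $|\alpha|$, we conclude that
\begin{equation}\label{eq:div}
 d_\alpha := \frac{(-1)^{|\alpha|}}{\alpha!} \ad(x)^\alpha(d) \equiv 0 \bmod p^{2|\alpha|}.
\end{equation}

\emph{Step 2: a change of variables.} Let $\Lambda$ be the exterior algebra over $\fo$ on $\nu + 1$ generators, each of cohomological degree $-1$ and weight $1$. Let $\iota_0, \dots, \iota_\nu$ be the contraction operators. Give $T_i$ weight $1$, and put
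\[ B = C \otimes \Lambda, \qquad M = R \otimes B, \]
with the usual sign rule, so that $d$ anticommutes with the $\iota_i$. The Koszul complex $(R \otimes \Lambda, \sum T_i \iota_i)$ is a resolution of $\fo$, split in each weight. So the weight $m$ part $M_m$ of $(M, d + \sum T_i \iota_i)$ is quasi-isomorphic to $C_m$.

Let $\tau = \exp(- \sum x_i \partial_i)$ be the automorphism of $M$ which substitutes $T_i - x_i$ for $T_i$. It preserves weights, and it is given by a finite sum on each $M_m$. The $\partial_i$ commute with $d$ and with the $x_j$. Hence conjugation by $\tau$ turns the differential into
\begin{equation}\label{eq:delta}
 \delta = \delta_0 + \sum_i T_i \iota_i + \sum_{\alpha \ne 0} \partial^\alpha d_\alpha, \qquad \text{where } \delta_0 = d - \sum_i x_i \iota_i.
\end{equation}
Here $\delta_0$, $\iota_i$ and $d_\alpha$ act on $B$ alone, and they change its weight by $0$, $-1$ and $|\alpha|$ respectively.

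\emph{Step 3: finiteness modulo $\varpi$.} Modulo $\varpi$, the $x_i$ are multiplication by global sections which generate $\cD$ on $\cX_k$. So $\delta_0$ is a differential on $B / \varpi$. In weight $e$, it gives the \v{C}ech complex of the Koszul complex of these sections, with terms $\cF_k \otimes \cD^{e - n} \otimes \Lambda^n$ for $n \le e$. Its cohomology is finite-dimensional. For $e > \nu$ the whole Koszul complex occurs; this is locally split exact, so the cohomology vanishes.

Each bigraded piece of $B$ is complete and torsion-free, so any lift of a basis modulo $\varpi$ is a topological basis. We can therefore choose a bigraded decomposition
\[ B = H \oplus P \oplus Q, \]
in which $H$ is free of finite rank with weights in $[0, \nu]$, and $\delta_0$ maps $P / \varpi$ isomorphically onto $Q / \varpi$. The component $\phi : P \to Q$ of $\delta_0$ is then an isomorphism.

\emph{Step 4: elimination.} Write $\delta_{QP}$ for the component $R \otimes P \to R \otimes Q$ of $\delta$, and similarly for the other components. We have $\delta_{QP} = \phi + \eta$, where $\eta$ comes from the last two terms of \eqref{eq:delta}. By \eqref{eq:div}, the operator $\eta$ strictly lowers the weight of $B$ modulo $\varpi$. So $\phi^{-1} \eta$ is nilpotent modulo $\varpi$ in total weight $m$, and there
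\[ \delta_{QP}^{-1} = \sum_{n \ge 0} (-\phi^{-1} \eta)^n \phi^{-1}. \]
It follows that $(R \otimes P) \oplus \delta(R \otimes P)$ is an acyclic subcomplex of $M$, complementary to $R \otimes H$. Thus $M_m$ is quasi-isomorphic to $(R \otimes H)_m$, with the differential
\[ A = \delta_{HH} - \delta_{HP}\, \delta_{QP}^{-1}\, \delta_{QH}. \]

Expanding this formula, we get $A = \sum_w w \otimes c_w$. Here $w$ runs over words in the operators $T_i$ and $\partial^\alpha$ (with $\alpha \ne 0$), and $c_w \in \End(H)$ is a finite sum of composites of operators on $B$. In particular $c_w$ does not depend on $m$.

Let $n(w)$ be the total order of the derivatives in $w$. By \eqref{eq:div}, $c_w$ is divisible by $p^{2 n(w)}$, while $p^{n(w)} w \in W$. Since $A$ preserves the total weight, and the weights of $H$ lie in $[0, \nu]$, a word with $c_w \ne 0$ contains at most $n(w) + \nu$ letters $T_i$. So only finitely many words contribute for each value of $n(w)$, and the sum converges $p$-adically in $W \otimes \End(H)$. Choosing a bihomogeneous basis of $H$ gives the proposition.
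\end{proof}

\section{The asymptotic formula}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $D$ be a $p$-adically semiample line bundle, of numerical dimension $\nu$, on a complex projective variety $X$. Then there is an integer $N \ge 1$ with the following property. For every coherent sheaf $F$ and every $i$, there is a function $b_i : \ZZ / N\ZZ \to \ZZ_{\ge 0}$ such that
\[ h^i(X, F \otimes D^m) = \frac{b_i(m)}{\nu!\, N^\nu}\, m^\nu + O(m^{\nu - 1}) \qquad \text{as } m \to \infty. \]
\end{theorem}

\begin{proof}
Choose $N$ so that $(X, D^N)$ has a model $(\cX, \cD)$ satisfying the conclusion of Lemma \ref{lem:sections}. Fix $u$ with $0 \le u < N$. After enlarging $K$, the sheaf $F \otimes D^u$ extends to a coherent sheaf $\cF$ on $\cX$. Dividing by its torsion over $\fo$, we may take $\cF$ to be flat. So $H^i(X, F \otimes D^{u + Nm})$ is computed by the complex of Proposition \ref{prop:complex}, after extension of scalars.

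Over $K$, the map $\xi_0^e : R_m \to R_{m-e}$ is surjective and the map $T_0^e : R_{m-e} \to R_m$ is injective. Composing with these maps turns each $A^i$ into a matrix over $\cA$, without changing its rank. By Corollary \ref{cor:rank}, this rank is an integer multiple of $r_m$, up to $O(m^{\nu - 1})$. The same is true of the ranks of the terms of the complex. Hence
\[ h^i(X, F \otimes D^{u + Nm}) = b_i(u)\, r_m + O(m^{\nu - 1}) \]
for some integer $b_i(u)$, which is necessarily non-negative.
\end{proof}

In particular, if $h^i(X, F \otimes D^m) = o(m^\nu)$, then it is $O(m^{\nu - 1})$.

\begin{corollary}\label{cor:hodge}
Let $f : Y \to X$ be a smooth morphism of smooth complex projective varieties, let $E \ne 0$ be a locally free quotient of $f_* \Omega^q_{Y/X}$, and let $\nu$ be the numerical dimension of $\cO_{\PP(E)}(1)$. Then for every coherent sheaf $F$ on $X$ and every $i$ we have
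\[ h^i(X, \Sym^m E \otimes F) = \beta_i(m)\, m^\nu + O(m^{\nu - 1}), \]
where $\beta_i$ is periodic and rational-valued. Its period and denominators are bounded independently of $F$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:hodge}, we may apply the theorem to the pullback of $F$ to $\PP(E)$.
\end{proof}

Finally, we return to flat bundles on curves.

\begin{corollary}\label{cor:curves}
Let $C$ be a smooth projective curve of genus $g \ge 2$. Let $V$ be the bundle attached to a representation $\rho : \pi_1(C) \to \mathrm{SU}(r)$, under which no non-trivial element maps to a scalar. Suppose that $V$ has strongly semistable reduction, or that $V$ is a quotient of $f_* \Omega^q_{Y/C}$ for a smooth projective family $f : Y \to C$. Then for every semistable vector bundle $F$ on $C$ of slope at most $g - 1$,
\[ h^0(C, \Sym^m V \otimes F) = O(m^{r - 2}). \]
In particular, if $r = 2$, this dimension is bounded independently of $m$.
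\end{corollary}

\begin{proof}
The bundle $\cO_{\PP(V)}(1)$ is $p$-adically semiample, by Proposition \ref{prop:sss} or \ref{prop:hodge}. Its numerical dimension is $r - 1$, since $\deg V = 0$. The dimension in question is $o(m^{r-1})$, as we recall in the appendix. So the leading coefficient in Theorem \ref{thm:main} is zero.
\end{proof}

\begin{remark}
For $r = 2$, ``bounded'' cannot be replaced by ``eventually zero''. Take $F$ to be an odd theta characteristic. For even $m$, the bundle $\Sym^m V$ is orthogonal of odd rank, and it deforms through orthogonal bundles to the trivial bundle. By Mumford's parity theorem \cite{Mum}, $h^0(C, \Sym^m V \otimes F)$ is then odd.
\end{remark}

\appendix

\section{The heat kernel estimate}

We prove the bound $o(m^{r-1})$ used in Corollary \ref{cor:curves}. The argument is a standard form of Kazhdan's inequality \cite{Kaz}, and it does not use the arithmetic hypothesis on $V$. By passing to a Jordan--H\"older filtration, we may assume that $F$ is stable, of slope $\mu \le g - 1$.

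\subsubsection*{Step 1}

Give $C$ its hyperbolic metric, and give $F$ the projectively flat metric of constant curvature provided by the theorem of Narasimhan and Seshadri \cite{NS}. The pullback of $F$ to the unit disc is then a direct sum of trivial line bundles with metric $(1 - |z|^2)^{w}$, where $w = \mu / (g - 1) \le 1$. A holomorphic function $s$ on the disc with
\[ \int |s(z)|^2 (1 - |z|^2)^{w - 2}\, dx\, dy < \infty \]
is zero. So the pullback of $F$ has no non-zero square-integrable holomorphic sections.

\subsubsection*{Step 2}

Let $k_t$ be the heat kernel of $\bar\partial^* \bar\partial$ on this pullback. For $\gamma \in \pi_1(C)$, let $I_t(\gamma)$ be the integral of $\tr\big(k_t(z, \gamma z) \circ \gamma\big)$ over a fundamental domain. The Gaussian decay of $k_t$ gives $\sum_\gamma |I_t(\gamma)| < \infty$. The dimension of the space of holomorphic sections is at most the trace of the heat operator on $C$, so
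\[ h^0(C, \Sym^m V \otimes F) \le \sum_\gamma I_t(\gamma) \tr \Sym^m \rho(\gamma). \]

\subsubsection*{Step 3}

If $\rho(\gamma)$ is not scalar, the generating function $\det(1 - u \rho(\gamma))^{-1}$ has poles of order at most $r - 1$, all on the unit circle. Hence $\tr \Sym^m \rho(\gamma) = O(m^{r-2})$ for each $\gamma \ne 1$. Each of these traces is also bounded by the rank of $\Sym^m V$. By dominated convergence,
\[ \limsup_{m \to \infty} \frac{h^0(C, \Sym^m V \otimes F)}{\operatorname{rank} \Sym^m V} \le I_t(1) \qquad \text{for all } t > 0. \]
As $t \to \infty$, the right-hand side decreases to the von Neumann dimension of the space of square-integrable holomorphic sections on the disc. This is zero by Step 1.

\end{document}
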